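\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\L}{\mathcal L}
\newcommand{\hP}{\hat{\mathbb P}}
\newcommand{\hE}{\hat{\mathbb E}}
\newcommand{\hL}{\hat{\mathcal L}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dbc}[1]{[\![{#1}]\!]}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Existence of strong stationary times for continuous time Markov chains on arbitrary countable graphs}
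\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an irreducible positive recurrent Markov chain in continuous time, with no assumption on its graph and no reversibility. It has a finite strong stationary time from every initial distribution if and only if its time reversal hits a fixed state in bounded mean time. For a single initial distribution with bounded density, we give a formula, in terms of finite Green matrices, for the largest probability that a strong stationary time is finite. We determine exactly the chains for which this formula is valid; they include all chains with bounded rates. On graphs with finitely many infinite branches, both the formula and its range of validity are explicit.
\end{abstract}

\section{Introduction}

\subsection{Historical background}

A strong stationary time stops a Markov chain at a position which is exactly stationary and independent of the time spent. Such times go back to Aldous and Diaconis \cite{AD}. Diaconis and Fill \cite{DF,DF2} built them from dual processes, and Fill \cite{Fill} developed the theory in continuous time.

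On an infinite state space they can fail to be finite, and the criteria that we know of are essentially one-dimensional. For birth-death processes on $\N$, Gong, Mao and Zhang \cite{GMZ} proved that finiteness of the fastest strong stationary time from $0$ is equivalent to strong ergodicity. Miclo \cite{Miclo} found the criterion for diffusions on the line. The closest work to ours is that of Copros \cite{Copros}, who treated reversible chains with integrable jump rates on a finite graph to which finitely many half-lines are attached. He showed that every initial distribution admits a finite strong stationary time exactly when one series per half-line converges. All three results rest on the explosion of a dual process.

Two questions remain. What is the criterion for a general chain? And when it fails, which initial distributions still admit a finite strong stationary time? A question of the second kind was raised by Miclo and Patie \cite{MP} for the Ornstein-Uhlenbeck process. Theorem \ref{thm-all} answers the first question completely. Theorems \ref{thm-one} and \ref{thm-graph} address the second, and take up most of the paper.

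We use the time reversal of the chain in place of a dual process. Links between stationary stopping rules, time reversal and uniform ergodicity appear in Lov\'asz and Winkler \cite{LW} and Aldous, Lov\'asz and Winkler \cite{ALW}, for rules that need not be strong. The description of strong ergodicity by bounded mean hitting times is classical, see \cite{IA}.

Section \ref{sec-general} contains the general results. We apply them to birth-death processes in Section \ref{sec-bd}, and to trees and graphs with branches in Section \ref{sec-graph}.

\subsection{Reminders on Markov processes and Green matrices}

We refer to Norris \cite{Norris} for the basic theory. Throughout, $G$ is a countably infinite set, $o\in G$ is a fixed state, and $\L$ is a stable, conservative, irreducible Q-matrix on $G$. The associated chain $X$ is assumed to be nonexplosive and to have a stationary distribution $\mu$, so that it is positive recurrent. We write $\L_x:=-\L_{x,x}$, $(P_t)$ for the semi-group and $\mu_t$ for the distribution of $X_t$. Distinct states $x,y$ are \emph{adjacent} if $\L_{x,y}+\L_{y,x}>0$.

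The \emph{time reversal} has generator $\hL_{x,y}:=\mu(y)\L_{y,x}/\mu(x)$. It satisfies the same assumptions, with the same $\mu$, and all objects attached to it carry a hat. We have $\mu(x)P_t(x,y)=\mu(y)\hat P_t(y,x)$ (\cite{Norris}, Section 3.7).

Let $\tau_B:=\inf\{t\ge0:X_t\in B\}$ and $\zeta_A:=\tau_{G\setminus A}$. All the means $\E_x(\tau_y)$ are finite. The \emph{Green matrix} of $A\subsetneq G$ is
$$g_A(x,y):=\E_x\int_0^{\zeta_A}\ind_{X_t=y}\dd t .$$
It vanishes outside $A\times A$. When $A$ is finite, it is the inverse of $-\L_A$, where $\L_A$ is the restriction of $\L$ to $A\times A$. This gives the first relation below (pass to a monotone limit if $A$ is infinite), and the second follows from $g_A(x,y)\le g_A(y,y)$:
\begin{equation}\label{green}
\mu(x)g_A(x,y)=\mu(y)\hat g_A(y,x),\qquad \E_x(\zeta_A)\le\tr g_A .
\end{equation}
If $R_x$ is the first return time to $x$ after leaving it, the \emph{cycle formula} reads
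\begin{equation}\label{cycle}
\E_x\int_0^{R_x}\ind_{X_t=y}\dd t=\frac{\mu(y)}{\mu(x)\L_x}.
\end{equation}
The mean number of jumps from $y$ to $z$ during a cycle is therefore proportional to $\mu(y)\L_{y,z}$. An edge whose removal disconnects $G$ is crossed equally often in both directions during a cycle. Hence
\begin{equation}\label{bridge}
\mu(y)\L_{y,z}=\mu(z)\L_{z,y}\quad\text{if removing the edge $\{y,z\}$ disconnects $G$.}
\end{equation}

\subsection{Strong stationary times and time reversal}

A \emph{strong stationary time} is a randomized stopping time $T$, with values in $[0,\infty]$, such that $\P(T\le t,X_T=y)=\P(T\le t)\mu(y)$ for all $t\ge0$ and $y\in G$. For an initial distribution $\mu_0$ we set
$$p(\mu_0):=\sup\{\P(T<\infty):\ T\text{ a strong stationary time}\}.$$
The supremum is attained (Lemma \ref{lem-sep}), so a finite strong stationary time exists if and only if $p(\mu_0)=1$. The \emph{separation} is $\mathfrak s(t):=\sup_y(1-\mu_t(y)/\mu(y))$. Our first criterion involves
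$$H:=\sup_{y\in G}\frac{\mu g_{G\setminus\{o\}}(y)}{\mu(y)}=\sup_{y\in G}\hE_y(\tau_o),$$
where the equality comes from \eqref{green}.

\begin{thm}\label{thm-all}
The following are equivalent:
\begin{enumerate}[(i)]
\item Every initial distribution admits a finite strong stationary time.
\item Starting from $o$, some strong stationary time is finite with positive probability.
\item Starting from $o$, there is a randomized stopping time $S$ with $\E_o(S)<\infty$ such that $X_S$ has distribution $\mu$.
\item $H<\infty$.
\end{enumerate}
If $H=\infty$, then $p(\mu_0)\le\limsup_{y\to\infty}\mu_0(y)/\mu(y)$ for every $\mu_0$. If $H<\infty$ and $\L$ is reversible, then $\mathfrak s(t)\le4e^{-t/(2H)}$ for every $\mu_0$.
\end{thm}

Here $y\to\infty$ means that $y$ leaves every finite set. To compute $p(\mu_0)$ when $H=\infty$, we compare the Green potentials of $\mu_0$ and $\mu$ in finite sets:
\begin{equation}\label{def-gamma}
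\gamma(\mu_0):=\lim_{K\to\infty}\inf\left\{\frac{\mu_0g_A(y)}{\mu g_A(y)}:\ A\text{ finite},\ y\in A,\ \mu g_A(y)\ge K\mu(y)\right\}.
\end{equation}
Set $d_s(t,y):=\sum_z|\hat P_{t+s}(y,z)-\hat P_t(y,z)|$, which is nonincreasing in $t$. We consider the following uniform aperiodicity condition:
\begin{equation}\label{U}\tag{U}
\lim_{t\to\infty}\ \sup_{y\in G}d_s(t,y)=0\qquad\text{for every }s>0.
\end{equation}

\begin{thm}\label{thm-one}\leavevmode
\begin{enumerate}[(a)]
\item If $\mu_0/\mu$ is bounded, then $p(\mu_0)\le\gamma(\mu_0)$. If \eqref{U} holds, then $p(\mu_0)\ge\gamma(\mu_0)$ for every $\mu_0$.
\item The formula $p(\mu_0)=\gamma(\mu_0)$ holds for all $\mu_0$ with $\mu_0/\mu$ bounded if and only if \eqref{U} holds.
\item Condition \eqref{U} holds if there is a set $B$ with $\sup_{x\in B}\L_x<\infty$ and $\sup_y\hE_y(\tau_B)<\infty$. In particular it holds if the rates are bounded, or if $H<\infty$.
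\end{enumerate}
\end{thm}

We now return to the graphs of \cite{Copros}. A \emph{branch} is an injective map $\varphi\colon\N\to G$ such that, for $n\ge1$, the states adjacent to $\varphi(n)$ are exactly $\varphi(n\pm1)$. Its \emph{segments} are the sets $\varphi(\dbc{a+1,b-1})$ with $0\le a<b<\infty$, and its \emph{scale} is
$$\rho(n):=\sum_{k=0}^{n-1}\frac1{\mu(\varphi(k))\L_{\varphi(k),\varphi(k+1)}}.$$
For $0\le a<y<b$, let $\theta_{a,y,b}$ be the function on $G$ given by
$$\theta_{a,y,b}(\varphi(n)):=\frac{\big(\rho(n\wedge y)-\rho(a)\big)\big(\rho(b)-\rho(n\vee y)\big)}{\rho(b)-\rho(a)}\qquad(a<n<b)$$
and equal to $0$ elsewhere. With the convention $\inf\varnothing=+\infty$, we set
$$\Sigma_\varphi:=\sum_{n\ge1}\rho(n)\mu(\varphi(n)),\qquad
\gamma_\varphi(\mu_0):=\lim_{K\to\infty}\inf\left\{\frac{\mu_0[\theta_{a,y,b}]}{\mu[\theta_{a,y,b}]}:\ \mu[\theta_{a,y,b}]\ge K\right\}.$$
By \eqref{bridge}, the Green matrix of a segment $A$ is self-adjoint and nonnegative definite on $\mathbb L^2(\mu)$. We write $\|g_A\|$ for its largest eigenvalue. We call the branch \emph{regular} if there exist $\varepsilon,K\in(0,\infty)$ such that, for all its segments $A$,
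\begin{equation}\label{regular}
\|g_A\|\le\varepsilon\ \Longrightarrow\ \tr g_A\le K .
\end{equation}

\begin{thm}\label{thm-graph}
Assume that $G$ is the union of a finite set and of the disjoint ranges of branches $\varphi_1,\dots,\varphi_N$.
\begin{enumerate}[(a)]
\item Every initial distribution admits a finite strong stationary time if and only if $\Sigma_{\varphi_i}<\infty$ for all $i$.
\item The formula
\begin{equation}\label{formula}
p(\mu_0)=\min\{1,\gamma_{\varphi_1}(\mu_0),\dots,\gamma_{\varphi_N}(\mu_0)\}
\end{equation}
holds for all $\mu_0$ with $\mu_0/\mu$ bounded if and only if $\varphi_1,\dots,\varphi_N$ are regular.
\end{enumerate}
\end{thm}

\begin{rem}
The series in the main theorem of \cite{Copros} equals $\sum_{n\ge2}(\rho(n)-\rho(1))\mu(\varphi(n))$. Thus part (a) is that theorem, without its hypotheses that $\L$ is reversible and that $\sum_x\mu(x)\L_x<\infty$. When $H=\infty$ and either \eqref{U} fails or $\mu_0/\mu$ is unbounded, we do not determine $p(\mu_0)$ in general. Remark \ref{rem-strict} shows that $p(\mu_0)$ can differ from $\gamma(\mu_0)$ in each of these two cases.
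\end{rem}

\section{Results on time reversal}\label{sec-general}

From now on we write $f:=\mu_0/\mu$. Then $\mu_t/\mu=\hat P_tf$, and
$$m(t):=\inf_{y\in G}\hat P_tf(y)=1-\mathfrak s(t)$$
is nondecreasing and at most $1$.

\subsection{All initial distributions}

The first lemma is due to Aldous and Diaconis \cite{AD}; see also \cite{Fill}. We include the proof of the version that we need.

\begin{Lem}\label{lem-sep}
We have $p(\mu_0)=\lim_{t\to\infty}m(t)$. This value is attained by a strong stationary time $T$ with values in $\N\cup\{\infty\}$ and $\P(T>n)=\mathfrak s(n)$ for all $n\in\N$.
\end{Lem}

\begin{proof}
For any strong stationary time, the strong Markov property gives
$$\mu_t(y)\ge\P(T\le t,X_t=y)=\P(T\le t)\mu(y),$$
so $\P(T\le t)\le m(t)$. Conversely, put $m(-1):=0$. At time $n\in\N$, if we have not stopped yet and $X_n=y$, we stop with probability $(m(n)-m(n-1))/(\hat P_nf(y)-m(n-1))$, where $0/0=0$. Suppose that $\P(T=k,X_k=\cdot\,)=(m(k)-m(k-1))\mu$ for all $k<n$. By stationarity of $\mu$,
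$$\P(T\ge n,X_n=y)=\big(\hat P_nf(y)-m(n-1)\big)\mu(y),$$
so the same identity holds for $k=n$. The result follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all}]
Suppose that $p(\mu_0)>\limsup f$ for some $\mu_0$. Then $f$ is bounded, and there are $t$ and $0\le c<m(t)$ such that $F:=\{f>c\}$ is finite. For every $y$,
$$m(t)\le c+\|f\|_\infty\hat P_t(y,F).$$
As $F$ is finite and the chain is irreducible, $\delta:=\inf_y\hat P_{t+1}(y,o)$ is positive. Thus $\hP_y(\tau_o>n(t+1))\le(1-\delta)^n$ and $H\le(t+1)/\delta$. This proves the assertion about $H=\infty$ and, for $\mu_0=\delta_o$, that (ii) implies (iv). Clearly (i) implies (ii).

Assume (iv). Markov's inequality gives $\hP_y(\tau_o\le2H)\ge1/2$, hence $\hat P_{2H}(y,o)\ge\delta':=\frac12e^{-2H\L_o}$ for all $y$. By Doeblin's theorem,
$$\sum_z|\hat P_t(y,z)-\mu(z)|\le2(1-\delta')^{\lfloor t/(2H)\rfloor}.$$
It follows that $m(t)\ge\mu[f\wedge K]-2K(1-\delta')^{\lfloor t/(2H)\rfloor}$ for all $K>0$. Letting $t$ and then $K$ go to infinity, we obtain (i). For $\mu_0=\delta_o$ and $K=1/\mu(o)$, we see that $\mathfrak s$ decays exponentially. The time of Lemma \ref{lem-sep} is then integrable, which gives (iii).

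Assume (iii). Fix $y\ne o$ and let $u:=g_{G\setminus\{o\}}(\cdot,y)$. This function is bounded and $u(o)=0$. Conditioning on the first jump, and using \eqref{cycle} at $o$, we find $\L u=-\ind_{\{y\}}+\frac{\mu(y)}{\mu(o)}\ind_{\{o\}}$. Since $u$ and $\L u$ are bounded and $S$ is integrable, Dynkin's formula applies:
$$\mu g_{G\setminus\{o\}}(y)=\E_o(u(X_S))=\E_o\int_0^S\L u(X_t)\dd t\le\frac{\mu(y)}{\mu(o)}\E_o(S).$$
Hence $H\le\E_o(S)/\mu(o)$, and (iv) holds.

Finally let $\L$ be reversible and $H<\infty$. We use a two-sided hitting argument of the kind found in \cite{HLP}. The kernel $k_t(x,y):=P_t(x,y)/\mu(y)$ is symmetric, and $k_t(o,o)=\mu[k_{t/2}(o,\cdot)^2]\ge1$. The strong Markov property at $\tau_o$ first gives $k_t(o,y)=k_t(y,o)\ge\P_y(\tau_o\le t)$, and then
$$k_t(x,y)\ge\E_x\big(k_{t-\tau_o}(o,y)\ind_{\tau_o\le t}\big)\ge\P(\tau+\tau'\le t),$$
where $\tau,\tau'$ are independent and distributed as $\tau_o$ under $\P_x$ and $\P_y$ respectively. Kac's moment formula gives $\E_x(\tau_o^n)=n!\,g_{G\setminus\{o\}}^n\ind(x)\le n!H^n$, so $\E_x(e^{\tau_o/(2H)})\le2$. Therefore $1-k_t(x,y)\le4e^{-t/(2H)}$, and we integrate in $x$ against $\mu_0$.
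\end{proof}

\begin{rem}
The time reversal cannot be replaced by the chain itself. On $\N$, let the only jumps be those with rates $\L_{n,n+1}=1$ for $n\ge0$ and $\L_{n,0}=1$ for $n\ge1$. Then $\mu(n)=2^{-n-1}$, $\E_n(\tau_0)\le1$ and $\hE_n(\tau_0)=n/2$. So $\L$ is strongly ergodic, and yet every strong stationary time from a fixed state is almost surely infinite. On the other hand $\hL$ is not strongly ergodic, but has a finite strong stationary time from every initial distribution.
\end{rem}

\subsection{A given initial distribution}

For any family of pairs $(\alpha_j,\beta_j)$ of nonnegative numbers,
\begin{equation}\label{elementary}
\lim_{K\to\infty}\inf\{\alpha_j/\beta_j:\beta_j\ge K\}=\sup\Big\{c\ge0:\ \sup_j\,(c\beta_j-\alpha_j)<\infty\Big\}.
\end{equation}
Indeed, $c\beta_j-\alpha_j\le C$ and $\beta_j\ge K$ imply $\alpha_j/\beta_j\ge c-C/K$. Conversely, if $\alpha_j\ge c\beta_j$ whenever $\beta_j\ge K$, then $c\beta_j-\alpha_j\le cK$ for all $j$. Since $\mu_0g_A(y)=\mu(y)\hat g_Af(y)$ by \eqref{green}, we get
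\begin{equation}\label{gamma2}
\gamma(\mu_0)=\sup\Big\{c\ge0:\ \sup_{A\text{ finite}}\ \sup_{y\in G}\ \hat g_A(c-f)(y)<\infty\Big\}.
\end{equation}

The lower bound on $p(\mu_0)$ takes two steps. We pass from exit times to time averages, and then from time averages to a fixed time.

\begin{Lem}\label{lem-average}
Let $c\ge0$ and assume that $\hat g_A(c-f)\le C$ for every finite $A$. Then
$$\int_0^\ell\hat P_rf(y)\dd r\ge c\ell-C\qquad\text{for all }\ell>0,\ y\in G.$$
In particular $\gamma(\mu_0)\le1$.
\end{Lem}

\begin{proof}
Put $h:=c-f$ and $u_A:=\hat g_Ah$, so that $\hL u_A+h=0$ on $A$. Fix a finite set $F$. We solve an optimal stopping problem on $F$ by the usual greedy procedure (cf.\ \cite{Chandra}). Start from $A=\varnothing$. As long as some $x\in F\setminus A$ satisfies $(\hL u_A+h)(x)>0$, replace $A$ by $A':=A\cup\{x\}$. At each step,
$$u_{A'}-u_A=\hat g_{A'}(h+\hL u_A)\ge0 .$$
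We therefore end with a function $u=u_A$ such that $0\le u\le C$, and $\hL u+h\le0$ on $F$. By Dynkin's formula,
$$\hE_y\int_0^{\ell\wedge\zeta_F}h(X_r)\dd r\le u(y)-\hE_y\big(u(X_{\ell\wedge\zeta_F})\big)\le C .$$
Hence $c\,\hE_y(\ell\wedge\zeta_F)\le C+\int_0^\ell\hat P_rf(y)\dd r$. As $F$ increases to $G$, $\zeta_F$ tends to infinity by nonexplosion, and the inequality follows. Integrating it against $\mu$ gives $\ell\ge c\ell-C$ for all $\ell$, so $c\le1$.
\end{proof}

Condition \eqref{U} is a statement in total variation, which cannot be applied directly to an unbounded $f$. The next lemma turns it into an entrywise bound.

\begin{Lem}\label{lem-harnack}
Assume \eqref{U} and let $\ell,\varepsilon>0$. There exist $t\ge\ell$ and a matrix $W$, with nonnegative entries and row sums at least $1-\varepsilon$, such that $\hat P_{t-r}\ge W$ entrywise for all $r\in[0,\ell]$.
\end{Lem}

\begin{proof}
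Inequalities and positive parts are understood entrywise. For $v>0$, let
$$D_a:=(\hat P_v-\hat P_{v+a})^+,\qquad D:=\frac1\ell\int_0^{2\ell}D_a\dd a .$$
The row sums of $D$ are at most $\ell^{-1}\int_0^{2\ell}\sup_yd_a(v,y)\dd a$. By \eqref{U} and dominated convergence, we can choose $v$ so that this is at most $\varepsilon/2$. Since $\hat P_{v+a}\ge\hat P_v-D_a\ge0$, we have for $w\in[\ell,2\ell]$ and $a\in[0,\ell]$:
$$\hat P_{2v+w}=\hat P_{v+a}\hat P_{v+w-a}\ge(\hat P_v-D_a)(\hat P_v-D_{w-a})\ge\hat P_{2v}-D_a\hat P_v-\hat P_vD_{w-a}.$$
Averaging over $a\in[0,\ell]$ gives $\hat P_{2v+w}\ge\hat P_{2v}-D\hat P_v-\hat P_vD$. The right-hand side does not depend on $w$, and its row sums are at least $1-\varepsilon$. Take for $W$ its positive part, and $t=2v+2\ell$.
\end{proof}

To check \eqref{U} we use the uniform zero-two law of Foguel \cite{Foguel}, which builds on Ornstein and Sucheston \cite{OS}: \emph{if $V$ is a positive contraction of an $\mathbb L^1$ space and $\|V^{n+1}-V^n\|<2$ for some $n$, then $\|V^{n+1}-V^n\|\to0$.} For $\eta>0$, set
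$$B_\eta:=\{z\in G:\ d_s(1,z)\le2-2\eta\ \text{ for all }s\in(0,1]\}.$$
Since $\hat P_t(z,z)\ge e^{-2\L_z}$ for $t\le2$, we have
\begin{equation}\label{slow}
z\in B_\eta\quad\text{whenever }\eta\le e^{-2\L_z}.
\end{equation}

\begin{Lem}\label{lem-02}
If there are $\eta,t_0>0$ such that $\hP_y(\tau_{B_\eta}\le t_0)\ge1/4$ for all $y\in G$, then \eqref{U} holds.
\end{Lem}

\begin{proof}
Let $s\in(0,1]$ and $\sigma:=\tau_{B_\eta}\wedge t_0$. By the strong Markov property,
$$d_s(t_0+1,y)\le\hE_y\big(d_s(t_0+1-\sigma,X_\sigma)\big)\le\hE_y\big(d_s(1,X_\sigma)\big)\le2-\eta/2 .$$
The operator $V\nu:=\nu\hat P_s$ on $\ell^1(G)$ satisfies $\|V^{n+1}-V^n\|=\sup_yd_s(ns,y)$. The zero-two law and monotonicity in $t$ give \eqref{U} for $s\le1$. The triangle inequality extends it to all $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-one}]
For $u$ bounded and $A$ finite, the Markov property gives $\hat g_A\hat P_su(y)=\hE_y\int_s^{\zeta_A+s}u(X_r)\dd r$. Consequently
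\begin{equation}\label{shift}
|\hat g_A(\hat P_su-u)|\le2s\|u\|_\infty .
\end{equation}

(a) If $f$ is bounded, then $\hat g_A(m(t)-f)\le\hat g_A(\hat P_tf-f)\le2t\|f\|_\infty$. By \eqref{gamma2}, $m(t)\le\gamma(\mu_0)$ for all $t$, so $p(\mu_0)\le\gamma(\mu_0)$.

Now assume \eqref{U}, and let $\mu_0$ be arbitrary. We may suppose that $\gamma(\mu_0)>0$. Take $0<c<\gamma(\mu_0)$, a constant $C$ as in Lemma \ref{lem-average}, $\ell>C/c$ and $\varepsilon>0$. With $t$ and $W$ given by Lemma \ref{lem-harnack},
$$\hat P_tf=\frac1\ell\int_0^\ell\hat P_{t-r}\hat P_rf\dd r\ge W\left(\frac1\ell\int_0^\ell\hat P_rf\dd r\right)\ge(1-\varepsilon)\left(c-\frac C\ell\right).$$
The right-hand side is thus a lower bound for $p(\mu_0)$. Let $\varepsilon\to0$, $\ell\to\infty$ and $c\to\gamma(\mu_0)$.

(b) Sufficiency of \eqref{U} follows from (a). Conversely, assume that $p=\gamma$ for all bounded densities. Fix $s>0$ and $u$ with $\|u\|_\infty\le1/2$. Then $f:=1+\hat P_su-u$ is a bounded probability density with respect to $\mu$. By \eqref{gamma2} and \eqref{shift}, $\gamma(f\mu)\ge1$. Hence $m(t)\to1$, that is, $\inf_y(\hat P_{t+s}u-\hat P_tu)(y)\to0$. The same holds for $-u$, so
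$$\|\hat P_{t+s}u-\hat P_tu\|_\infty\to0\qquad\text{for every bounded }u .$$
For any sequences $t_n\to\infty$ and $(y_n)$, the rows $(\hat P_{t_n+s}-\hat P_{t_n})(y_n,\cdot)$ therefore tend to $0$ weakly in $\ell^1(G)$. By Schur's theorem, weakly convergent sequences of $\ell^1$ converge in norm. Thus $d_s(t_n,y_n)\to0$, which is \eqref{U}.

(c) By \eqref{slow}, $B\subset B_\eta$ for some $\eta>0$. Apply Markov's inequality to $\tau_B$, and then Lemma \ref{lem-02}. The two particular cases are $B=G$ and $B=\{o\}$.
\end{proof}

We end this section by showing that $\gamma(\mu_0)$ only depends on the behavior of $\mu_0$ at infinity.

\begin{prop}\label{prop-local}
Let $F_0\subset G$ be finite, and define $\gamma'(\mu_0)$ as in \eqref{def-gamma}, using only sets $A$ disjoint from $F_0$. Then $\gamma(\mu_0)=\min\{1,\gamma'(\mu_0)\}$.
\end{prop}

\begin{proof}
We already know that $\gamma\le\min\{1,\gamma'\}$. Let $0\le c<\min\{1,\gamma'(\mu_0)\}$ and $h:=c-f$. By \eqref{elementary}, there is $C\ge0$ such that $\hat g_Ah\le C$ for all finite $A$ disjoint from $F_0$. By \eqref{cycle}, $\hE_o\int_0^{R_o}f(X_t)\dd t=\hE_o(R_o)$. As $c<1$, monotone convergence provides a finite set $F\supset F_0\cup\{o\}$ with
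$$\hE_o\int_0^{R_o\wedge\zeta_F}f(X_t)\dd t\ge c\,\hE_o(R_o).$$

Let $A$ be any finite set and $u:=\hat g_Ah$. We claim that $u(z)\le0$ for some $z\in F$. If $F\not\subset A$, any $z\in F\setminus A$ will do. If $F\subset A$, the strong Markov property at $R_o$ gives
$$u(o)\,\hP_o(\zeta_A<R_o)=\hE_o\int_0^{R_o\wedge\zeta_A}h(X_t)\dd t\le0 .$$
The probability on the left is positive by irreducibility, so $z=o$ will do.

Since $h\le1$, stopping at $\tau_z\wedge\zeta_A$ shows that $u\le M:=\max_{x,x'\in F}\hE_x(\tau_{x'})$ on $F$. Finally, for every $y\in G$,
$$u(y)=\hat g_{A\setminus F}h(y)+\hE_y\big(u(X_{\zeta_{A\setminus F}})\big)\le C+M .$$
This bound does not depend on $A$, so $\gamma(\mu_0)\ge c$.
\end{proof}

\begin{cor}\label{cor-tail}
We always have $\gamma(\mu_0)\ge\min\{1,\liminf_{y\to\infty}f(y)\}$. Under \eqref{U}, the initial distributions admitting a finite strong stationary time are dense for the total variation distance.
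\end{cor}

\begin{proof}
Note that $\gamma'(\mu_0)\ge\inf_{G\setminus F_0}f$, and let $F_0$ increase to $G$. For the second assertion, apply Theorem \ref{thm-one}(a) to the distributions which coincide with $\mu$ outside a finite set. These are dense.
\end{proof}

\section{Application to birth-death processes}\label{sec-bd}

In this section we fix one branch $\varphi$ and write $n$ for $\varphi(n)$. The basic example is a birth-death process on $G=\N$, but the rest of the graph may be arbitrary.

By \eqref{bridge}, the rows of $\L$ and $\hL$ indexed by $n\ge1$ coincide, so the two chains have the same law until they reach $0$. Moreover, for $n\ge1$,
$$\mu(n)\L u(n)=\frac{u(n+1)-u(n)}{\rho(n+1)-\rho(n)}-\frac{u(n)-u(n-1)}{\rho(n)-\rho(n-1)}.$$
Hence, for a segment $A=\dbc{a+1,b-1}$ and $y,n\in A$,
\begin{equation}\label{tent}
\P_y(\tau_a<\tau_b)=\frac{\rho(b)-\rho(y)}{\rho(b)-\rho(a)},\qquad \hat g_A(y,n)=g_A(y,n)=\theta_{a,y,b}(n)\mu(n).
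\end{equation}
In particular $\hat g_Af(y)=\mu_0[\theta_{a,y,b}]$ and $\hat g_A\ind(y)=\mu[\theta_{a,y,b}]$. Recurrence forces $\rho(b)\to\infty$. Taking $a=0$ and letting $b$ and then $y$ go to infinity, we get by monotone convergence
\begin{equation}\label{descent}
\sup_{y\in\N}\hE_y(\tau_0)=\sup_{y\in\N}\sum_{n\ge1}\rho(n\wedge y)\mu(n)=\Sigma_\varphi .
\end{equation}

Our main task is to relate regularity to \eqref{U}. We first record the effect of adding one point to a segment.

\begin{Lem}\label{lem-rank}
Let $A$ and $A'=A\cup\{z\}$ be segments, with $z\notin A$ and $A$ possibly empty. For $\kappa\ge0$, let $g^\kappa$ be the Green matrix of the chain killed on leaving $A'$, and also killed at rate $\kappa$ at $z$. Then $g^\kappa$ is continuous in $\kappa$, $g^0=g_{A'}$, $g^\kappa\to g_A$ as $\kappa\to\infty$, and
$$\|g_A\|\le\|g^\kappa\|,\qquad0\le\tr g^\kappa-\tr g_A\le\|g^\kappa\| .$$
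\end{Lem}

\begin{proof}
The matrix $g^\kappa=(\kappa\ind_{\{z\}}-\L_{A'})^{-1}$ is continuous in $\kappa$ and self-adjoint on $\mathbb L^2(\mu)$. Let $v(x):=\P_x(\tau_z<\zeta_{A'})$. The strong Markov property at $\tau_z$ and self-adjointness give
$$g^\kappa(x,y)-g_A(x,y)=v(x)g^\kappa(z,y)=\frac{g^\kappa(z,z)}{\mu(z)}\,v(x)v(y)\mu(y).$$
This operator is nonnegative definite of rank one, so its trace equals its norm. That norm is at most $\|g^\kappa\|$, because $g_A$ is nonnegative definite. Finally $g^\kappa(z,z)\le1/\kappa$.
\end{proof}

\begin{prop}\label{prop-suff}
If the branch is regular, there are $\eta,t_0>0$ such that $\hP_y(\tau_{B_\eta\cup\{0\}}\le t_0)\ge1/4$ for all $y\in\N$.
\end{prop}

\begin{proof}
Let $\varepsilon,K$ be as in \eqref{regular}, and set $t_0:=4K$ and $\sqrt\eta:=e^{-2/\varepsilon}/(K+2\varepsilon)$. Fix $y\ge1$.

\paragraph{Points which are reached quickly:}
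Enumerate $\N$ as $z_0=y,z_1,z_2,\dots$ so that $|\rho(z_j)-\rho(y)|$ is nondecreasing, and put $A_j:=\{z_0,\dots,z_{j-1}\}$. Let $k\ge0$ be the first index such that $z_k=0$ or $\|g_{A_{k+1}}\|>\varepsilon$. Then $A_k$ is a segment with $\|g_{A_k}\|\le\varepsilon$, so $\hE_y(\zeta_{A_k})\le\tr g_{A_k}\le K$.

For $1\le j\le k$, among the two states bordering $A_j$, the state $z_j$ is closest to $y$ in scale. By \eqref{tent}, the chain leaves $A_j$ through $z_j$ with probability at least $1/2$. Since $\hP_y(\zeta_{A_k}>4K)\le1/4$, we get
$$\hP_y(\tau_{z_j}\le t_0)\ge1/4\qquad\text{for }0\le j\le k .$$
If $z_k=0$ the proof is over. Otherwise it is enough to find a point of $B_\eta$ in $A_{k+1}$.

\paragraph{A point to which the chain returns late:}
Apply Lemma \ref{lem-rank} to $A_k$ and $A_{k+1}$. We can choose $\kappa$ such that $\varepsilon\le\|g^\kappa\|\le2\varepsilon$, and then $\tr g^\kappa\le K+2\varepsilon$. Let $(Q_t)$ be the semi-group of the corresponding killed chain. By the spectral theorem, $\tr Q_2\ge e^{-2/\varepsilon}$, and each diagonal entry of $Q_t$ is nonincreasing in $t$. Comparing the two traces, we find $z\in A_{k+1}$ with
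$$Q_2(z,z)\ge\sqrt\eta\,g^\kappa(z,z).$$

Start the killed chain at $z$, and let $s\in(0,1]$. The mean time that it spends at $z$ during $[s,s+1]$ is at least $Q_2(z,z)$. It is also at most $g^\kappa(z,z)$ times the probability of visiting $z$ during this interval. So this probability is at least $\sqrt\eta$. The case $s=1$ shows that the chain survives until time $1$ with probability at least $\sqrt\eta$. By the strong Markov property, the event
$$E:=\{\text{the chain visits $z$ during $[s,s+1]$ and is alive at time $s+1$}\}$$
has probability at least $\eta$.

\paragraph{Comparison of the times $1$ and $1+s$:}
Let $\nu(w):=\P_z(E,\,X_{1+s}=w)$. Clearly $\nu\le Q_{1+s}(z,\cdot)$, and $\nu(z)=Q_{1+s}(z,z)\le Q_1(z,z)$. For $w\ne z$, put $n_r(w):=\sum_{x\ne z}\L_{z,x}Q'_r(x,w)$, where $Q'$ is obtained from $Q$ by also killing the chain when it hits $z$. Decomposing according to the last exit from $z$,
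$$\nu(w)=\int_0^1Q_{1+s-r}(z,z)\,n_r(w)\dd r\le\int_0^1Q_{1-r}(z,z)\,n_r(w)\dd r=Q_1(z,w).$$
As $Q_t\le\hat P_t$ entrywise, both $\hat P_1(z,\cdot)$ and $\hat P_{1+s}(z,\cdot)$ dominate the measure $\nu$, whose mass is at least $\eta$. Hence $d_s(1,z)\le2-2\eta$ for all $s\in(0,1]$, that is, $z\in B_\eta$.
\end{proof}

\begin{prop}\label{prop-nec}
If the branch is not regular, then $\sup_yd_1(t,y)\ge2/5$ for all $t>0$, so that \eqref{U} fails.
\end{prop}

\begin{proof}
We look for a segment which is crossed in an almost deterministic way. Fix $t>0$ and let $\varepsilon:=1/(40(2t+6))$. There are segments with $\|g_A\|\le\varepsilon$ and arbitrarily large trace. Removing endpoints one at a time and using Lemma \ref{lem-rank} with $\kappa=0$, we obtain a segment $A=\dbc{a+1,b-1}$ with
$$\|g_A\|\le\varepsilon,\qquad2t+5\le\tr g_A\le2t+6 .$$

\paragraph{Choice of the starting point:}
Let $\psi(x):=\P_x(\tau_a<\tau_b)$ and $M:=\{x\in A:1/3<\psi(x)<2/3\}$. By \eqref{tent}, $g_A(x,z)\ge\frac49g_A(z,z)$ for $x,z\in M$. Testing $g_A$ on $\ind_M$ gives $\sum_{z\in M}g_A(z,z)\le\frac94\varepsilon\le1$. One of the sets $A\cap\{\psi\ge2/3\}$ and $A\cap\{\psi\le1/3\}$ therefore contributes at least $t+2$ to the trace. What follows is symmetric in $a$ and $b$, so we may assume that it is the first one, which we write as $\dbc{a+1,y}$.

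Under $\Q_x:=\P_x(\,\cdot\mid\tau_a<\tau_b)$, the process stopped at $\tau_a$ is Markovian. Its mean occupation time of $z\in A$ is $g_A(x,z)\psi(z)/\psi(x)$, which equals $g_A(z,z)$ for $z\le x$ by \eqref{tent}. If $u(x)$ denotes the mean of $\tau_a$ under $\Q_x$, we thus have $u(y)\ge t+2$.

\paragraph{Variance of the crossing time:}
The following computation is a form of the passage time theorem of Karlin and McGregor \cite{KM}. Since $\L_A$ is tridiagonal, Cramer's rule gives, for $\lambda\ge0$,
$$\E_{b-1}\big(e^{-\lambda\tau_a}\ind_{\tau_a<\tau_b}\big)=(\lambda-\L_A)^{-1}(b-1,a+1)\,\L_{a+1,a}=\frac{\prod_{n\in A}\L_{n,n-1}}{\det(\lambda-\L_A)}.$$
Under $\Q_{b-1}$, $\tau_a$ is therefore distributed as a sum of independent exponential variables whose means are the eigenvalues of $(-\L_A)^{-1}$. Its variance is $\tr(g_A^2)\le\varepsilon(2t+6)=1/40$. Under $\Q_{b-1}$, the times $\tau_y$ and $\tau_a-\tau_y$ are independent, and the second is distributed as $\tau_a$ under $\Q_y$. So the variance of $\tau_a$ under $\Q_y$ is also at most $1/40$.

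\paragraph{Conclusion:}
Under $\Q_y$, the process $Z_r:=r\wedge\tau_a+u(X_{r\wedge\tau_a})$ is the martingale closed by $\tau_a$. By Doob's maximal inequality, with $\Q_y$-probability at least $9/10$ we have $|Z_r-u(y)|<1/2$ for all $r$. On this event $\tau_a>u(y)-1/2>t+1$. Setting
$$J:=\{x\in A:\ |u(x)+t-u(y)|<1/2\},$$
we then have $X_t\in J$ and $X_{t+1}\notin J$. Since $\psi(y)\ge2/3$,
$$\hP_y(X_t\in J,\ X_{t+1}\notin J)\ge\frac23\cdot\frac9{10}=\frac35 .$$
Hence $\hat P_t(y,J)-\hat P_{t+1}(y,J)\ge1/5$, and $d_1(t,y)\ge2/5$.
\end{proof}

Under the usual Hardy condition, the functions $\theta_{a,y,b}$ can be dispensed with. It is then enough to compare blocks of the series $\Sigma_\varphi$ with the same blocks computed for $\mu_0$.

\begin{prop}\label{prop-window}
If $\beta:=\sup_n\rho(n)\sum_{k\ge n}\mu(k)$ is finite, then
$$\gamma_\varphi(\mu_0)=\lim_{K\to\infty}\inf\left\{\frac{\sum_{n\in A}\rho(n)\mu_0(n)}{\sum_{n\in A}\rho(n)\mu(n)}:\ A\text{ a segment},\ \sum_{n\in A}\rho(n)\mu(n)\ge K\right\}.$$
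\end{prop}

\begin{proof}
Let $c\ge0$ and $\nu:=c\mu-\mu_0$. By \eqref{elementary}, we must show that $\nu[\theta_{a,y,b}]$ is bounded above if and only if $\nu[\rho\ind_A]$ is bounded above.

On $\dbc{a+1,b-1}$, the ratio $\theta_{a,y,b}/\rho$ takes values in $[0,1]$, increases up to $y$ and then decreases. Its upper level sets $A_r$ are segments, and $\theta_{a,y,b}=\int_0^1\rho\ind_{A_r}\dd r$. This gives one implication.

Conversely, suppose that all the $\nu[\theta_{a,y,b}]$ are at most $C\ge0$. On $A=\dbc{a+1,b-1}$, let $\chi:=\min\{\rho-\rho(a),\rho(b)-\rho\}$, extended by $0$. It is a concave function of $\rho$ on $\dbc{a,b}$, with slopes in $[-1,1]$. So $\chi=\sum_{y\in A}w_y\theta_{a,y,b}$, where $w_y\ge0$ is the drop of the slope at $y$ and $\sum_yw_y\le2$. On $A$ we also have
$$0\le\rho-\chi\le\rho(a)+\rho(b)\ind_{\{\rho>\rho(b)/2\}},$$
so $\mu[\rho\ind_A-\chi]\le\beta+2\beta$. Hence $\nu[\rho\ind_A]\le2C+3c\beta$.
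\end{proof}

\begin{cor}\label{cor-queue}
Consider the birth-death process on $\N$ with birth rate $q\in(0,1)$ and death rate $1$. If $f=\mu_0/\mu$ is bounded, then
$$p(\mu_0)=\min\Big\{1,\ \liminf_{k\to\infty}\ \inf_{n\ge0}\ \frac1k\sum_{j=n+1}^{n+k}f(j)\Big\}.$$
\end{cor}

\begin{proof}
The rates are bounded, so $p=\gamma$ by Theorem \ref{thm-one}. Proposition \ref{prop-local} with $F_0=\{0\}$ and \eqref{tent} give $\gamma=\min\{1,\gamma_\varphi\}$. Here $\mu(n)=(1-q)q^n$ and $\rho(n)\mu(n)=(1-q^n)/(1-q)$, so Proposition \ref{prop-window} applies. Dropping the terms $q^n$ changes the sums in that proposition by bounded amounts, which does not affect the limit.
\end{proof}

For instance, $\mu$ conditioned on the odd integers admits a finite strong stationary time. For $\mu$ conditioned on the even integers, the largest probability of being finite is exactly $(1+q)/2$.

\begin{rem}\label{rem-strict}
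Both inequalities of Theorem \ref{thm-one}(a) can be strict.
\begin{enumerate}[(a)]
\item Take birth rate $1$ and death rate $n$ at $n\in\N$, so that $\mu$ is Poisson with mean $1$. Let $f=1+\ind_{\{0\}}-\ind_{\{1\}}$. Then $\gamma(\mu_0)=1$ by Corollary \ref{cor-tail}. Now $P_t(y,\cdot)$ is the convolution of the binomial distribution with parameters $(y,e^{-t})$ and the Poisson distribution with mean $1-e^{-t}$. For $y=\lfloor e^t\rfloor$ it tends to the Poisson distribution with mean $2$. Hence $p(\mu_0)\le1-e^{-2}$.
\item Take the chain of Corollary \ref{cor-queue}, with $\mu_0(k^2)=2^{-k}$ for $k\ge1$. As $\mu_0$ vanishes on arbitrarily long segments, $\gamma(\mu_0)=0$ by Proposition \ref{prop-window}. However, for $(k-1)^2\le y<k^2$,
$$P_1f(y)\ge P_1(y,k^2)f(k^2)\ge e^{-2}\frac{q^{2k}}{(2k)!}\,2^{-k}q^{-k^2},$$
which tends to infinity with $k$. So $\gamma(\mu_1)=1$ by Corollary \ref{cor-tail}, and $p(\mu_0)=p(\mu_1)=1$ by Lemma \ref{lem-sep} and Theorem \ref{thm-one}(a).
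\end{enumerate}
\end{rem}

\section{Random walk on a graph}\label{sec-graph}

We begin with trees, which may have infinitely many ends and vertices of infinite degree. Root the tree at $o$. For $x\ne o$, let $x^-$ be the parent of $x$, and let $G_x$ be the set formed by $x$ and its descendants.

\begin{cor}\label{cor-tree}
If $G$ is a tree, every initial distribution admits a finite strong stationary time if and only if
$$\sup_{y\in G}\ \sum_{x\ne o:\ y\in G_x}\frac{\mu(G_x)}{\mu(x)\L_{x,x^-}}<\infty .$$
\end{cor}

\begin{proof}
The chain is reversible by \eqref{bridge}. The mean time spent in $G_x$ during a cycle from $x^-$ is $(\L_{x^-,x}/\L_{x^-})\E_x(\tau_{x^-})$. By \eqref{cycle} it is also $\mu(G_x)/(\mu(x^-)\L_{x^-})$. This gives the classical formula $\E_x(\tau_{x^-})=\mu(G_x)/(\mu(x)\L_{x,x^-})$. Summing along the path from $y$ to $o$, we see that the supremum above is $H$, and Theorem \ref{thm-all} applies.
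\end{proof}

\begin{rem}
In the settings of \cite{GMZ,Copros}, the criterion amounts to finiteness of the trace of a Green operator; see also \cite{Mao}. In general \eqref{green} gives $H\le\tr g_{G\setminus\{o\}}$, so finiteness of this trace is sufficient, in line with an expectation expressed in \cite{Miclo}. It is not necessary, even with bounded degrees. On the binary tree, let a vertex of depth $n$ jump to its parent at rate $n^2$ and to each child at rate $(n+1)^2/4$. Then $\mu(G_x)=2\mu(x)$ and $H=\sum_{n\ge1}2/n^2$, whereas $\tr g_{G\setminus\{o\}}\ge\sum_{x\ne o}1/\L_x=\infty$.
\end{rem}

It remains to put the branches together.

\begin{proof}[Proof of Theorem \ref{thm-graph}]
The set $F_0:=G\setminus\{\varphi_i(n):1\le i\le N,\ n\ge1\}$ is finite and contains every $\varphi_i(0)$. The state $o$ being arbitrary, we take it in $F_0$.

(a) Every path from $\varphi_i(y)$ to $o$ goes through $\varphi_i(0)$, so
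$$\hE_{\varphi_i(y)}(\tau_o)=\hE_{\varphi_i(y)}(\tau_{\varphi_i(0)})+\hE_{\varphi_i(0)}(\tau_o).$$
By \eqref{descent}, $H$ is finite if and only if all the $\Sigma_{\varphi_i}$ are. We conclude with Theorem \ref{thm-all}.

(b) Let $A$ be a finite set disjoint from $F_0$, and $y\in A$. Until it leaves $A$, the chain started at $y$ stays in the largest segment of $A$ containing $y$. Proposition \ref{prop-local} and \eqref{tent} therefore show that the right-hand side of \eqref{formula} is always equal to $\gamma(\mu_0)$. By Theorem \ref{thm-one}(b), we only have to prove that \eqref{U} is equivalent to the regularity of $\varphi_1,\dots,\varphi_N$.

If one of them is not regular, \eqref{U} fails by Proposition \ref{prop-nec}. If all are regular, apply Proposition \ref{prop-suff} to each, and keep the smallest $\eta$ and the largest $t_0$. By \eqref{slow} we can decrease $\eta$ so that $F_0\subset B_\eta$. Then $\hP_y(\tau_{B_\eta}\le t_0)\ge1/4$ for every $y\in G$, and \eqref{U} follows from Lemma \ref{lem-02}.
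\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} D. Aldous and P. Diaconis. Strong uniform times and finite random walks. \emph{Adv. in Appl. Math.} 8 (1987), 69--97.

\bibitem{ALW} D. Aldous, L. Lov\'asz and P. Winkler. Mixing times for uniformly ergodic Markov chains. \emph{Stochastic Process. Appl.} 71 (1997), 165--185.

\bibitem{Chandra} R. Chandrasekaran. A special case of the complementary pivot problem. \emph{Opsearch} 7 (1970), 263--268.

\bibitem{Copros} G. Copros. Existence condition of strong stationary times for continuous time Markov chains on discrete graphs. arXiv:1607.01661 (2016).

\bibitem{DF} P. Diaconis and J. A. Fill. Strong stationary times via a new form of duality. \emph{Ann. Probab.} 18 (1990), 1483--1522.

\bibitem{DF2} P. Diaconis and J. A. Fill. Examples for the theory of strong stationary duality with countable state spaces. \emph{Probab. Engrg. Inform. Sci.} 4 (1990), 157--180.

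\bibitem{Fill} J. A. Fill. Time to stationarity for a continuous-time Markov chain. \emph{Probab. Engrg. Inform. Sci.} 5 (1991), 61--76.

\bibitem{Foguel} S. R. Foguel. On the ``zero-two'' law. \emph{Israel J. Math.} 10 (1971), 275--280.

\bibitem{GMZ} Y. Gong, Y.-H. Mao and C. Zhang. Hitting time distributions for denumerable birth and death processes. \emph{J. Theoret. Probab.} 25 (2012), 950--980. See also arXiv:1007.1039, Section 5.

\bibitem{HLP} J. Hermon, H. Lacoin and Y. Peres. Total variation and separation cutoffs are not equivalent and neither one implies the other. \emph{Electron. J. Probab.} 21 (2016).

\bibitem{IA} D. Isaacson and B. Arnold. Strong ergodicity for continuous-time Markov chains. \emph{J. Appl. Probab.} 15 (1978), 699--706.

\bibitem{KM} S. Karlin and J. McGregor. Coincidence properties of birth and death processes. \emph{Pacific J. Math.} 9 (1959), 1109--1140.

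\bibitem{LW} L. Lov\'asz and P. Winkler. Reversal of Markov chains and the forget time. \emph{Combin. Probab. Comput.} 7 (1998), 189--204.

\bibitem{Mao} Y.-H. Mao. The eigentime identity for continuous-time ergodic Markov chains. \emph{J. Appl. Probab.} 41 (2004), 1071--1080.

\bibitem{Miclo} L. Miclo. Strong stationary times for one-dimensional diffusions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 957--996. arXiv:1311.6442.

\bibitem{MP} L. Miclo and P. Patie. On intertwining relations between Ehrenfest, Yule and Ornstein-Uhlenbeck processes. arXiv:1904.10693 (2019).

\bibitem{Norris} J. R. Norris. \emph{Markov Chains}. Cambridge University Press, 1997.

\bibitem{OS} D. Ornstein and L. Sucheston. An operator theorem on $L_1$ convergence to zero with applications to Markov kernels. \emph{Ann. Math. Statist.} 41 (1970), 1631--1639.

\end{thebibliography}

\end{document}
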